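\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\WW}{\mathcal W}
\newcommand{\RR}{\mathcal R}
\newcommand{\gr}[1]{\langle #1\rangle}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Piecewise-testable graph classes and the decidability\\ of the two-variable logic of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
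\maketitle

\begin{abstract}
A class of graphs is piecewise-testable when it is specified by a boolean combination of required and forbidden minors. We give an algorithm that computes the excluded minors of the minor closure of any such class, with no restriction on treewidth. It rests on an extension theorem: every graph $G$ of large treewidth has a vertex $v$ such that any graph containing $G-v$ as a minor can be traded for one that contains $G$ and has the same small minors.

We deduce that the two-variable first-order theory of all finite graphs under the minor ordering, with a constant for each graph, is decidable. It admits effective quantifier elimination and defines exactly the piecewise-testable classes. With three variables the theory is undecidable.
\end{abstract}

\section{Introduction}

Write $G\sim_n G'$ when the graphs $G$ and $G'$ have the same minors on at most $n$ vertices. A class $L$ of graphs is \emph{piecewise-testable} (PT) if it is a union of $\sim_n$-classes for some $n$, and the least such $n$ is its \emph{height} $h(L)$. With words and subwords in place of graphs and minors, one recovers Simon's PT languages~\cite{Simon}. The notion was extended to general well-quasi-orders by Goubault-Larrecq and Schmitz~\cite{GS}.

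Karandikar and Schnoebelen~\cite{KS19} bounded the growth of the height of a language under three operations: upward closure, downward closure, and taking the image by the incomparability relation. They concluded that the two-variable logic of subwords defines only PT languages and has elementary complexity. That logic is one member of the family of logics of substructure orderings. The present article asks whether two variables remain decidable for the \emph{minor ordering on all finite graphs}, and answers positively.

The main difficulty is effectivity. By the Graph Minor Theorem~\cite{RS20}, the class $\down L$ of all minors of members of $L$ has finitely many excluded minors, whatever $L$ is. But the excluded minors of a class cannot be computed from a membership algorithm~\cite{FL}, nor from a definition in monadic second-order logic~\cite{CDF}. For words one can fall back on finite automata. For graphs, automata are only available when the treewidth is bounded.

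\subsubsection*{Related work.}
The two-variable logic of subwords was proved decidable in~\cite{KS15}. After~\cite{KS19}, it was extended with counting quantifiers~\cite{KZ} and placed in doubly exponential space~\cite{KuS}. Its three-variable and existential counterparts are undecidable~\cite{KS15,HSZ}. Ramanujam and Thinniyam~\cite{RT} interpreted arithmetic in the full first-order theories of graph orderings. We know of no earlier decidability result for the minor ordering that allows unbounded quantifier alternation.

Excluded minors are computable for minor-closed classes generated by hyperedge replacement grammars, which have bounded treewidth~\cite{CS}; see also~\cite{Lag}. Answering a question of Fellows and Langston, Adler, Grohe and Kreutzer~\cite{AGK} computed them for the union of two minor-closed classes. In our terms, their theorem handles \emph{upward} closures of PT classes. The closest work on the downward direction is by Carter~\cite{Carter}, who decides the joint embedding property for minor-closed classes of bounded treewidth.

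\subsubsection*{Our contribution.}
We show that the excluded minors of $\down L$ can be computed for every PT class $L$ (Theorem~\ref{thm-down}). For instance, given a minor-closed class $C$ and a graph $H$, one can compute the excluded minors for the property ``$G$ and $H$ are minors of a common member of $C$''. The main tool is an \emph{extension theorem} (Theorem~\ref{thm-ext}). In the usual irrelevant vertex arguments, a vertex is deleted from a known graph. Here a vertex has to be put back into an unknown larger graph, which may look nothing like $G$ near the missing vertex. We also show that incomparability effectively preserves piecewise-testability (Theorem~\ref{thm-I}). Together, these results give the decidability of the two-variable logic of minors and describe its expressive power (Theorem~\ref{thm-fo2}). The number of variables is optimal (Theorem~\ref{thm-fo3}).

The reduction of the logic to three operations on PT classes is taken from~\cite{KS15,KS19}. Homogeneous flat walls come from~\cite{RS13}, and the idea of choosing a linkage that stays close to a family of concentric cycles is standard, see~\cite{RS22,GST}.

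\subsubsection*{Outline of the article.}
Section~\ref{sec-basics} fixes notation and states the results we import. Section~\ref{sec-ext} proves the extension theorem, using a routing lemma established in the Appendix. Upward closures, downward closures and incomparability are treated in Sections~\ref{sec-up}, \ref{sec-down} and~\ref{sec-I}, and the logic in Section~\ref{sec-logic}.

\section{Basic notions}
\label{sec-basics}

Graphs are finite and simple, and $\GG$ is the set of their isomorphism types. We write $G+H$ for disjoint union and $iK_1$ for the edgeless graph on $i$ vertices.

\subsection{Minors and closures.}
A \emph{model} of $H$ in $G$ consists of disjoint nonempty connected \emph{branch sets} $B_x\subseteq V(G)$, for $x\in V(H)$, and of a chosen edge between $B_x$ and $B_y$ for each edge $xy$ of $H$. If a model exists, $H$ is a \emph{minor} of $G$, written $H\preceq G$. Equivalently, $H$ arises from $G$ by \emph{steps}, each of which deletes an edge, deletes an isolated vertex, or contracts an edge. Keeping a minimal tree in each branch set gives the following.

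\begin{fact}
\label{fact-subdiv}
If $H\preceq G$ and $H$ has at most $n$ vertices, then $G$ contains a subdivision of a graph $S\succeq H$ with at most $2n^2$ vertices.
\end{fact}

We write $G\perp H$ when $G$ and $H$ are incomparable. For $L\subseteq\GG$, the classes $\up L$, $\up_<L$, $\down L$, $\down_<L$ and $I(L)$ consist of the graphs $G$ such that, respectively, $G\succeq H$, $G\succ H$, $G\preceq H$, $G\prec H$ and $G\perp H$ for some $H\in L$. The \emph{obstructions} (or excluded minors) of a minor-closed class are the minimal graphs outside it.

\subsection{Piecewise-testable classes.}
The PT classes are the finite boolean combinations of classes $\up H$. They are given to algorithms in this form, and \emph{computing} a PT class means producing such an expression. The class $\down G$ is defined by forbidding the graphs on at most $|V(G)|+1$ vertices that are not minors of $G$. Hence any explicitly listed finite class is PT and can be computed.

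A \emph{rooted} graph has some distinct labelled vertices, its roots. In a rooted minor, the branch set of each root must contain the root with the same label. The \emph{$n$-folio} of a rooted graph is the set of its rooted minors that have the same roots and at most $n$ other vertices. The number of $n$-folios is computably bounded in $n$ and the number of roots.

\subsection{Results from graph minor theory.}
We freely use the Graph Minor Theorem, the excluded grid theorem with a computable bound~\cite{RS5}, and the fact that $\tw(G)\geq k$ if $G$ has a family of pairwise intersecting connected subgraphs that no $k$ vertices can hit. Three further results are needed.

\begin{theorem}[Irrelevant vertices]
\label{thm-irr}
There is a computable function $w\geq 3$ such that every rooted graph with at most $n$ roots and treewidth at least $w(n)$ has a non-root vertex whose deletion leaves the $n$-folio unchanged.
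\end{theorem}
This is due to Robertson and Seymour~\cite{RS13,RS22}. See~\cite{GHR} for computability and~\cite{CGKTW} for explicit bounds.

\begin{theorem}[Flat walls~\cite{RS13}, in the form of {\cite[Theorem~1]{GT}}]
\label{thm-wall}
There is a computable $f$ with the following property. Let $n\geq4$, $K_{n+1}\not\preceq G$ and $\tw(G)>f(n,k)$. Then there are a set $A$ of at most $n$ vertices and a subdivided wall $W$ of height $k$ in $G-A$, with perimeter $P$, as follows. The subgraph $K$ induced by $P$ and by the component of $G-A-P$ containing $W-P$ is an edge-disjoint union of subgraphs $D$, called flaps. Let $\partial D$ be the set of vertices of $D$ that are among the four corners of $W$ or are incident with an edge of $K$ outside $D$. Then:
\begin{enumerate}
\item $|\partial D|\leq3$, and distinct flaps $D,D'$ meet only in $\partial D\cap\partial D'$;
\item any two vertices of $\partial D$ are joined in $D$ by a path with no inner vertex in $\partial D$;
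\item $K$ has $|\partial D|$ disjoint paths from $\partial D$ to the corners;
\item the bipartite graph joining each flap $D$ to the vertices of $\partial D$ is planar.
\end{enumerate}
\end{theorem}

\begin{theorem}[Courcelle and S\'enizergues~\cite{CS}]
\label{thm-cs}
Given $k$ and a monadic second-order (MSO) sentence $\varphi$, one can compute the obstructions of $\down\{G\mid G\models\varphi,\ \tw(G)\leq k\}$.
\end{theorem}
The theorem in~\cite{CS} concerns minor-closed classes given by hyperedge replacement grammars. A grammar for the class above can be constructed from $k$ and $\varphi$, see~\cite{CE}.\footnote{Obstructions may be delivered as multigraphs. A minimal simple graph containing a given multigraph has size linear in the size of that multigraph, so the simple obstructions can be listed too.}

\subsection{Essential vertices.}
Fix $n$. A vertex $z$ of $G$ is \emph{essential} if $G-z\not\sim_nG$.

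\begin{lemma}
\label{lem-avoid}
If $(B_x)_x$ is a model in $G$ of a graph of treewidth at least $w(n)$, then $G-B_x\sim_nG$ for some $x$. In particular, some branch set has no essential vertex.
\end{lemma}
\begin{proof}
By induction on $|V(G)|$. Theorem~\ref{thm-irr} gives an inessential vertex $z$, and we are done if $\{z\}$ is a branch set. Otherwise let $G_1$ be obtained by deleting $z$ if it is in no branch set, and by contracting it onto a neighbour in its branch set if it is in one. Since $G-z\preceq G_1\preceq G$, we have $G_1\sim_nG$. The model passes to a model $(B'_x)_x$ in $G_1$, and by induction $G_1-B'_x\sim_nG_1$ for some $x$. Finally $G_1-B'_x\preceq G-B_x$.
\end{proof}

Call $G'$ a \emph{tight extension} of $G$ if $G\preceq G'$ and no graph $G''$ satisfies $G\preceq G''\prec G'$ and $G''\sim_nG'$. Every graph containing $G$ as a minor is $\sim_n$-equivalent to a tight extension of $G$.

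\begin{lemma}
\label{lem-tight}
Fix a model $(B_x)_x$ of $G$ in a tight extension $G'$. If $z$ is an inessential vertex of $G'$, then $\{z\}=B_x$ for some $x$, and the edges at $z$ are exactly the edges chosen for the edges of $G$ at $x$.
\end{lemma}
\begin{proof}
Otherwise we could delete $z$, or contract or delete an edge at $z$, and keep a model of $G$. The resulting graph would contain $G'-z$, hence be $\sim_n$-equivalent to $G'$.
\end{proof}

A \emph{linkage} is a family of disjoint paths. Two linkages are \emph{equivalent} if they join the same pairs of ends.

\begin{lemma}
\label{lem-link}
Suppose that a graph $U$ has a linkage of at most $k$ paths such that every equivalent linkage uses all vertices of degree at least $3$. Then $\tw(U)<w(2k)$.
\end{lemma}
\begin{proof}
Take a smallest counterexample, rooted at the ends of the paths. By Theorem~\ref{thm-irr}, some equivalent linkage avoids a vertex $z$, and $z$ has degree at most $2$. Contract an edge at $z$, or delete $z$ if it is isolated. The treewidth, being at least $3$, is unchanged, and no degree increases. The new graph has an equivalent linkage, and each such linkage lifts to one in $U$ with the same vertices except perhaps $z$. This is a smaller counterexample.
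\end{proof}

\section{Flat layouts and the extension theorem}
\label{sec-ext}

Here is our main tool.

\begin{theorem}[Extension Theorem]
\label{thm-ext}
There is a computable function $\theta$ such that every graph $G$ with $\tw(G)\geq\theta(n)$ has a vertex $v$ with the following property: for every $G_1\succeq G-v$ there is some $G_2\succeq G$ with $G_2\sim_nG_1$.
\end{theorem}

We shall take $v$ at the centre of a flat region of $G$. A tight extension of $G-v$ may differ wildly from $G$ around $v$, but it reproduces some annulus surrounding $v$ exactly, except that the apices may be split. We then draw a fresh copy of the entire centre of $G$ on top of that annulus, and show that no new small minor appears.

Since $\sim_{n+1}$ refines $\sim_n$, we may fix $n\geq4$ throughout the section.

\subsection{Layouts}

A \emph{piece} over a set $A$ of \emph{apices} is a graph $J$ that contains $A$ as an independent set and has one, two or three numbered \emph{terminals} outside $A$. Its remaining vertices are \emph{private}. We require that $J-A$ be connected, and that any two terminals be joined by a path whose inner vertices are private. The \emph{colour} of $J$ is its $n$-folio, the roots being the terminals and the apices.

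A \emph{layout} over $A$ is a graph $M$ whose vertices are divided into \emph{nodes} and \emph{cells}. The apices are nodes. The neighbours of a cell $c$ are nodes outside $A$, they are numbered, and $c$ carries a piece $J_c$ with one terminal for each of them. The graph $\gr M$ is obtained by replacing each cell $c$ with $J_c$, glued along its terminals and along $A$; parallel edges are merged. The colour of $c$ is that of $J_c$.

Let $B$ be a connected subset of $M$ that contains a node. Define $B^*\subseteq V(\gr M)$ to consist of the nodes in $B$ and, for each cell $c\in B$, of the private vertices of $J_c$ that can be reached through private vertices from a terminal in $B$. By the conditions on pieces, $B^*$ is connected, and disjoint adjacent sets $B_1,B_2$ give disjoint adjacent sets $B_1^*,B_2^*$. If $B$ contains $c$ and all its neighbours, then $B^*$ contains $V(J_c)\setminus A$.

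Let $\Pi$ and $M$ be layouts over $A$. A model of $\Pi$ in $M$ is \emph{faithful} if:
\begin{itemize}
\item the branch set of each node contains a node, and that of each apex contains this apex;
\item the branch set of each cell $u$ is a single cell $c$ of the same colour, and the $i$-th neighbour of $c$ lies in the branch set of the $i$-th neighbour of $u$.
\end{itemize}

\begin{lemma}
\label{lem-pattern}
Let $M$ be a layout over $A$, and let $F$ have at most $n$ vertices.
\begin{enumerate}
\item If $\Pi$ has a faithful model in $M$ and $F\preceq\gr\Pi$, then $F\preceq\gr M$.
\item If $F\preceq\gr M$, then $F\preceq\gr\Pi$ for a layout $\Pi$ whose size is computably bounded in $n$ and $|A|$, and such that $M$ contains a subdivision of $\Pi$. In this subdivision the nodes, apices and cells of $\Pi$ are nodes, apices and cells of $M$, with the same pieces, and no edge at a cell of $\Pi$ is subdivided.
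\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider the trace on a piece $J$ of a model of $F$. Split it into connected parts, each containing exactly one root or being a whole root-free branch set. Contracting the parts gives a member of the $n$-folio of $J$. Thus $J$ can be replaced by any piece of the same colour without losing $F$, and we may assume that the cells of $\Pi$ carry the same pieces as their images. Contracting the sets $B^*$, for $B$ the branch set of a node, now shows $\gr\Pi\preceq\gr M$.

(2) Let $K\subseteq\gr M$ be a subdivision of a graph $S$ as in Fact~\ref{fact-subdiv}, and add to $K$ the apices it misses. Call the apices and the vertices of $S$ \emph{principal}. Assign each edge of $K$ that is not an edge of $M$ to a cell whose piece contains it. A cell is \emph{special} if it has a private principal vertex or is assigned an edge with a principal end. There are boundedly many special cells.

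The edges assigned to any other cell form \emph{segments}, i.e., paths between terminals with private inner vertices, and these contain no principal vertex. Every cycle of $K$ has a principal vertex, so the cell has at most two segments. If it has two, say from $x$ to $y$ and from $y$ to $z$, we replace them by a single segment from $x$ to $z$.

Let $Y$ consist of the principal nodes and the neighbours of special cells. The edges of $K$ not assigned to special cells form paths with both ends, and no inner vertex, in $Y$. Let $\Pi$ consist of $Y$, the special cells with their edges, and one edge for each of these paths. Then $\gr\Pi$ contains a subdivision of $S$. Replacing each segment by a path of length two through its cell gives the required subdivision of $\Pi$ in $M$.
\end{proof}

\subsection{Webs and flat discs}

Drawings are in the oriented sphere. A \emph{web} consists of disjoint cycles $C_0,\dots,C_r$, the \emph{rings}, nested in this order, and of disjoint paths from $C_0$ to $C_r$, the \emph{spokes}, that run between $C_0$ and $C_r$ and meet each ring in a path. We regard $C_0$ as the bottom. The \emph{disc} of the web is the closed disc bounded by $C_r$ that contains $C_0$. The closed annulus between $C_i$ and $C_j$ is written $\Sigma[i,j]$ and has \emph{height} $j-i$. Its \emph{ports} are the last vertices of the spokes on $C_i$ and their first vertices on $C_j$. A web of \emph{order} $N$ has $N$ spokes and $r=N^2$; its \emph{bands} are the $N$ annuli $\Sigma[(i-1)N,iN]$.

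\begin{lemma}
\label{lem-web}
There is a computable $g$ such that a graph of treewidth at least $g(N)$ drawn in the sphere contains, for any two of its faces, a web of order $N$ whose disc avoids both.
\end{lemma}
\begin{proof}
A large portion of the hexagonal grid gives a $3$-connected cubic plane graph containing three webs of order $N$ with disjoint discs. Our graph contains a subdivision of it by the grid theorem, and the drawing of this subdivision is unique by Whitney's theorem. Each of the two faces meets at most one of the three discs.
\end{proof}

A layout $M$ is \emph{flat} on a closed disc or annulus $\Sigma$ if a subgraph of $M-A$ is drawn in $\Sigma$ in such a way that:
\begin{itemize}
\item every vertex in the interior of $\Sigma$ has all its edges drawn;
\item the neighbours of every interior cell are numbered clockwise;
\item every interior cell $c$ is \emph{anchored}: there are $\deg(c)$ disjoint drawn paths, avoiding $c$, from its neighbours to the boundary of $\Sigma$.
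\end{itemize}
Flatness passes to every smaller disc or annulus bounded by drawn cycles.

\begin{lemma}
\label{lem-flat}
Suppose that the pieces over any set of at most $n$ apices are sorted into at most $\tau$ types. Let $K_{n+1}\not\preceq G$, and let $\tw(G)$ exceed a suitable computable function of $n,\tau,N$. Then $G=\gr M$ for a layout $M$ with at most $n$ apices and edge-disjoint pieces, which is flat on the disc $\Delta$ of a web of order $N$. Moreover, every edge drawn in $\Delta$ joins a node to a cell, and every type that occurs in $\Delta$ occurs in every band.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm-wall} with $k$ large, and draw the bipartite graph $\Gamma$ of item~4. Every flap $D$ is connected, by item~2 and since $K$ is connected. Call the vertices of $D-\partial D$ private.

\emph{A flap meets at most three rows and three columns of $W$.} Otherwise some row, say, meets $D$ but not $\partial D$, and so consists of private vertices. The same then holds for all but three columns, and in turn for all but three rows. Choosing such a row and such a column away from the sides of $W$, we find a private vertex of $D$ on $P$ between any two consecutive corners. As the corners are not private, $P$ has four vertices in $\partial D$, a contradiction.

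Let $W^\circ$ be the subwall obtained by discarding five rows or columns on each side. \emph{No flap has edges in both $P$ and $W^\circ$.} Indeed, $W$ is $2$-connected and not contained in $D$, so each nontrivial component of $W\cap D$ has two vertices in $\partial D$. There is thus at most one such component, and it cannot join $P$ to $W^\circ$ while meeting at most three rows and three columns.

The \emph{shadow} of a connected subgraph of $K$ is the set of vertices of $\Gamma$ that it contains, together with the flaps in which it has an edge. It is connected in $\Gamma$. Let $R$ be the shadow of $P$. The shadows of the unions of one row and one column of $W^\circ$ avoid $R$ and pairwise intersect. Each vertex of $\Gamma$ is in the shadows of at most three rows and three columns. Hence $\tw(\Gamma-R)\geq (k-9)/3-1$. Since $R$ lies in one face of $\Gamma-R$, Lemma~\ref{lem-web} gives a web of any prescribed order $N'$ whose disc $\Delta'$ avoids $R$.

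The cells of $M$ are the flaps drawn in $\Delta'$, and its nodes are the vertices of $G$ that are not private to these flaps. The piece of a cell is its flap, together with $A$ and the edges from $A$ to its private vertices. The edges from $A$ to a node in the interior of $\Delta'$ are added to the piece of one adjacent cell. All edges of $G$ in no piece are edges of $M$. Interior nodes and private vertices are not on $P$, so all their edges in $G-A$ lie in $K$. Thus $G=\gr M$, and interior vertices have all their edges drawn.

The paths of item~3 for a flap $D$ use no edge of $D$. No two of them use edges of the same flap, since each would contain two of its at most three boundary vertices. Their shadows are therefore disjoint, avoid $D$, and reach $R$. So the cells are anchored, and $M$ is flat on $\Delta'$.

Finally, suppose that some band misses a type that occurs in the disc. The part of the web in this band has treewidth at least $N'-1$. By Lemma~\ref{lem-web}, it contains a smaller web whose disc lies inside the band, and fewer types occur in that disc. This can happen at most $\tau$ times. It suffices to choose $N'$ so that the order is still large after $\tau$ such reductions. More precisely, put $N_0=N$ and $N_{i+1}=g(N_i)+1$, and induct on $i$ for discs with at most $i+1$ types: if no band misses a type at order $N_i>N$, keep $N$ spokes and take $N$ rings from each of the first $N$ bands, including their boundary rings. This gives a web of order $N$ whose bands are the first $N$ old bands.
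\end{proof}

\subsection{Replacing a band}

Cells $c_1,\dots,c_m$ in $\Sigma[0,r]$ are \emph{$\rho$-spread} if any two of $C_0,c_1,\dots,c_m,C_r$ have at least $\rho$ rings strictly between them. The next lemma is a special case, with computable bounds, of the kind of routing result found in~\cite{RS7}. It is proved in the Appendix.

\begin{lemma}[Routing]
\label{lem-route}
There is a computable $\rho\geq2$ with the following property. Let $M$ be flat on the annulus $\Sigma[0,r]$ of a web with at least $\rho(p)$ spokes. Let $\Pi$ be a graph with at most $p$ vertices, drawn in another annulus and meeting its boundary only in vertices. Suppose we are given:
\begin{itemize}
\item an injection of the boundary vertices of $\Pi$ into the ports of $\Sigma[0,r]$ that respects the two sides and their cyclic orders;
\item pairwise non-adjacent interior vertices $u_1,\dots,u_m$ of $\Pi$ and $\rho(p)$-spread cells $c_1,\dots,c_m$, where $m\geq0$, with bijections between the edges at $u_i$ and at $c_i$ that respect clockwise order.
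\end{itemize}
Then the drawn graph has a model of $\Pi$ in which $u_i$ has branch set $\{c_i\}$, the edges at $u_i$ are realised as prescribed, and all other branch sets contain a node. The branch set of each boundary vertex contains its port, and the model has no other vertex on $C_0\cup C_r$.
\end{lemma}

\begin{proposition}
\label{prop-replace}
There is a computable $\sigma=\sigma(n,a)$ with the following property. Let $M$ be a layout with at most $a$ apices, flat on the annulus $\Sigma$ of a web with at least $\sigma$ spokes. Suppose that $\Sigma$ is cut along rings into $2\sigma+1$ annuli of height at least $\sigma$, called blocks, each of which displays the same set $\CC$ of colours. Let $M^+$ be a layout that agrees with $M$ except for what is drawn in the interior of the middle block, where it may have any drawing whose cells are numbered clockwise and have colours in $\CC$. Then every minor of $\gr{M^+}$ on at most $n$ vertices is a minor of $\gr M$.
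\end{proposition}
\begin{proof}
Let $F$ be such a minor. Lemma~\ref{lem-pattern}(2) gives a layout $\Pi$ with at most $p=p(n,a)$ vertices and a subdivision $K$ of $\Pi$ in $M^+$. By Lemma~\ref{lem-pattern}(1), it is enough to find a faithful model of $\Pi$ in $M$. Put $k=w(2p^2)$ and $\sigma=3p+2k+\rho(p+4k)+2$.

One of the first $2p+1$ blocks has no vertex of $\Pi$. Let $D_0,\dots,D_{2k}$ be consecutive rings in it, listed upwards, and call the annulus they span the lower \emph{collar}. Choose an upper collar $D'_0,\dots,D'_{2k}$, listed downwards, in the same way among the last $2p+1$ blocks. The layouts $M$ and $M^+$ agree on both collars.

\emph{Rerouting.} The graph $K-V(\Pi)$ is a linkage of at most $p^2$ paths. Replace it by an equivalent linkage in $M^+-V(\Pi)$ whose union $U$ with all the rings $D_i,D'_i$ has as few edges as possible, and update $K$. Every equivalent linkage in $U$ then uses all edges of $U$ outside the rings, hence all vertices of degree at least $3$. By Lemma~\ref{lem-link}, $\tw(U)<k$. Consequently $U$ has no $k+1$ disjoint paths from $D_0$ to $D_k$ within the annulus between them: the unions of one such path and one of $D_0,\dots,D_k$ could not be hit by $k$ vertices.

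\emph{Cutting.} Let $\Sigma_0$ be the annulus between $D_0$ and $D'_0$, and $\Sigma_1$ the one between $D_{2k}$ and $D'_{2k}$. Let $T$ be the set of ports of $\Sigma_1$ on $D_{2k}$. Let $U_1$ be the part of $U$ in the lower collar, together with the segments of the spokes from $D_k$ to $T$. By Menger's theorem and the previous paragraph, a smallest set $S$ separating $D_0$ from $T$ in $U_1$ has at most $k$ vertices. Moreover, there are disjoint paths $Q_s\ni s$, for $s\in S$, from $D_0$ to $T$ in $U_1$, each meeting $D_0$ and $T$ only at its ends. Let $X$ be the set of vertices reachable from $D_0-S$ in $U_1-S$. Split $Q_s$ at $s$ into an initial part $Q_s^-\subseteq X\cup\{s\}$ and a final part $Q_s^+$, which avoids $X$.

Some ring $D_j$ with $j\geq k$ and some spoke both avoid $S$, so $D_j$ avoids $X$. Therefore $X\cup S$ lies strictly below $D_j$. It follows that an edge of $K$ drawn in $\Sigma_0$ with an end in $X$ belongs to $U_1$, and has its other end in $X\cup S$. Define $S'$, $X'$ and paths $Q_s$ for $s\in S'$ symmetrically in the upper collar.

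Let $V$ be the set of vertices of $K$ that are drawn in $\Sigma_0$ and are not in $X\cup S\cup X'\cup S'$. They are interior to $\Sigma_0$, and their neighbours in $K$ lie in $V\cup S\cup S'$. The graph $K-V$ is a subgraph of $M$. It avoids $\Sigma_1$, and meets each $Q_s^+$ at most in $s$.

\emph{Redrawing.} Let $\Pi'$ be the union of $V$, the edges of $K$ incident with $V$, and the paths $Q_s^-$. Suppress all its vertices except those in $V(\Pi)\cup S\cup S'$ and the first vertices of the $Q_s$; the suppressed vertices have degree $2$. Then $\Pi'$ has at most $p+4k$ vertices, is drawn in $\Sigma_0$, and meets the boundary exactly in the first vertices of the $Q_s$. Map each of these to the last vertex of its path, which is a port of $\Sigma_1$. Disjoint paths across an annulus preserve cyclic order, so this map does too.

The cells of $\Pi$ in $V$ have colours in $\CC$. Choose cells of $M$ with the same colours in distinct blocks among those numbered $2p+3,2p+5,\dots,4p+1$, and match edges according to their numbering. These cells are $\rho(p+4k)$-spread in $\Sigma_1$. Lemma~\ref{lem-route} gives a model of $\Pi'$ in the part of $M$ drawn in $\Sigma_1$. For each $s\in S\cup S'$, merge $Q_s^+$ with the branch sets of the vertices of $Q_s^-$. Together with $K-V$, we obtain a model in $M$ of a subdivision of $\Pi$. Absorbing the subdivided edges into the branch sets of their ends makes it a faithful model of $\Pi$.
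\end{proof}

\subsection{The extension theorem}

We now prove Theorem~\ref{thm-ext}. If $K_{n+1}\preceq G$, take any $v$ and $G_2=G$: both $G$ and $G_1$ contain $K_n$, so $G\sim_nG_1$. From now on $K_{n+1}\not\preceq G$.

\subsubsection*{Choosing $v$.}
Put $m=w(n)^2$. For a map $\mu:A\to\{1,\dots,m\}$, let $A_\mu=\{(a,i)\mid a\in A,\ 1\leq i\leq\mu(a)\}$. A \emph{$\mu$-lift} of a piece over $A$ is a piece over $A_\mu$ obtained by replacing each edge $xa$, where $a\in A$, with one edge from $x$ to some $(a,i)$. Define the \emph{type} of a piece $J$ as the set of all pairs consisting of a map $\mu$ and the colour of a $\mu$-lift of $J$. For $|A|\leq n$, we have computable bounds $\kappa$ on the number of colours over $A_\mu$ and $\tau$ on the number of types. Let
\[
\sigma=\sigma(n,nm),\qquad \rho=\rho(4m),\qquad N=\sigma+\rho+2+m(2\sigma+1)^\kappa+4m .
\]
Let $\theta(n)$ be large enough for Lemma~\ref{lem-flat} with these parameters. We obtain $G=\gr M$ and a web of order $N$ with disc $\Delta$. Let $v$ be a node on its innermost ring $C_0$.

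Given $G_1\succeq G-v$, let $G'\sim_nG_1$ be a tight extension of $G-v$, and fix a model $(B_x)_x$ of $G-v$ in $G'$.

\subsubsection*{Finding an annulus of $G$ in $G'$.}
Say that a cell $c$ not adjacent to $v$ \emph{sees} an essential vertex $z$ of $G'$ if, for some $x\in V(J_c)\setminus A$, either $z\in B_x$, or $z$ lies in $\bigcup_{a\in A}B_a$ and has a neighbour in $B_x$. Choose a maximal list of pairs $(c_i,z_i)$ such that the cells $c_i$ are $\rho$-spread, the $z_i$ are distinct, and $c_i$ sees $z_i$.

\begin{claim}
The list has fewer than $m$ pairs.
\end{claim}
\begin{proof}
Suppose it has at least $m$ pairs, and keep $m$ of them. Draw the $w(n)\times w(n)$ grid, attach a new vertex $u_i$ to its $i$-th vertex, and add leaves at $u_i$ so that $\deg(u_i)=\deg(c_i)$. Apply Lemma~\ref{lem-route}, and merge the branch set of the $i$-th grid vertex with those of $u_i$ and its leaves. We get a model $(E_i)_i$ of the grid in $M-A-v$, where $E_i$ contains $c_i$ and its neighbours. Then $(E_i^*)_i$ is a model of the grid in $G-A-v$, with $V(J_{c_i})\setminus A\subseteq E_i^*$. The sets $\{z_i\}\cup\bigcup_{x\in E_i^*}B_x$ form a model of the grid in $G'$ with an essential vertex in every branch set. This contradicts Lemma~\ref{lem-avoid}.
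\end{proof}

Discard the first and last bands, and every band that contains some $c_i$ or is next to one that does. At most $4m$ bands are discarded and the others form at most $m$ runs. So we retain a run of $(2\sigma+1)^\kappa$ consecutive bands. Let $A'$ consist of the $z_i$ that lie in $\bigcup_aB_a$, together with one vertex from each $B_a$. Since $1\leq|A'\cap B_a|\leq m$, we may identify $A'$ with some $A_\mu$, in such a way that $(a,i)\in B_a$.

Consider a cell $c$ in the retained run, and $x\in V(J_c)\setminus A$. By maximality of the list, $c$ only sees vertices among the $z_i$. If $z_i\in B_x$, then $x$ also belongs to $J_{c_i}$, which is impossible as two rings separate $c$ from $c_i$. Hence $B_x$ has no essential vertex. By Lemma~\ref{lem-tight} it is a single vertex, which we identify with $x$, and the edges at $x$ in $G'$ correspond exactly to those in $G-v$. An edge $xa$ with $a\in A$ corresponds to an edge $xz$ with $z\in B_a$. Either $z$ is essential, hence seen by $c$, or $B_a=\{z\}$. In both cases $z\in A'$. Thus $J_c$ appears in $G'$ as a $\mu$-lift $J'_c$.

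Cut the run into $2\sigma+1$ equal blocks. If some block misses a colour that the pieces $J'_c$ display on the run, restrict to this block and repeat. There are at most $\kappa$ colours, so we end with an annulus $\Sigma$ made of $2\sigma+1$ blocks, each a nonempty union of bands, that all display the same set $\CC$ of colours.

Let $M'$ be the layout over $A'$ whose cells are those drawn in $\Sigma$, carrying the pieces $J'_c$, and whose nodes and remaining edges are the rest of $G'$. Then $G'=\gr{M'}$, and $M'$ has the same drawing in $\Sigma$ as $M$. It is flat on $\Sigma$, because the edges of $G'$ at an interior node all lie in the pieces of adjacent cells.

Every cell $c$ in $\Delta$ has the same type as some cell in $\Sigma$, since $\Sigma$ contains a band. By the definition of types,
\begin{equation}
\label{eq-lift}
\text{for every cell $c$ in $\Delta$, the piece $J_c$ has a $\mu$-lift whose colour is in $\CC$.}
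\end{equation}

\subsubsection*{Putting the centre back.}
Take a ring in the interior of the middle block. A cell on it has at most one edge outside the ring, so the ring can be pushed off each of its cells to a side with no edge. This gives a simple closed curve $\gamma$ that meets the drawing only in nodes. Call a cell or node of $M$ \emph{inner} if it lies strictly on the side of $\gamma$ that contains $v$. Private vertices of inner cells are also called inner.

Make a copy of the inner cells and nodes and of their edges, sharing the nodes on $\gamma$ with $M'$. Give each copied cell a lift as in~\eqref{eq-lift}. The drawing on the inner side of $\gamma$ misses some small open disc. Hence an orientation-preserving homeomorphism fixing $\gamma$ moves the copy into a thin annulus along the inner side of $\gamma$. Superimpose the copy on the drawing of $M'$ in general position, and turn every crossing of a copied edge with an old edge into a new node, subdividing further if parallel edges arise. Let $M^+$ be the resulting layout and $G_2=\gr{M^+}$.

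Deleting the copy and undoing the subdivisions of old edges shows $G'\preceq G_2$. With Proposition~\ref{prop-replace}, this gives $G_2\sim_nG'\sim_nG_1$.

It remains to find $G$ in $G_2$. Represent each inner vertex, including $v$, by its copy, and each other vertex $x$ by $B_x$. Every copied edge of $M$ joins a cell to a node; add the new nodes lying on it to the branch set of that node. These sets are disjoint, since a crossing lies on only one copied edge. An edge of $G$ in the piece of an inner cell is realised in the copy of that piece, because $(a,i)\in B_a$. Any other edge $xy$ of $G$ has no inner end, and has a chosen edge between $B_x$ and $B_y$ in $G'$. The only edges of $G'$ that may have been disturbed are those of the pieces $J'_c$ with $c$ inner, and these are the chosen edges for edges of $J_c$. So the chosen edge for $xy$ survives in $G_2$, as do all edges within the sets $B_x$. Hence $G\preceq G_2$, and Theorem~\ref{thm-ext} is proved.\qed

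\section{Upward closures}
\label{sec-up}

Upward closures are covered by the theorem of Adler, Grohe and Kreutzer~\cite{AGK}. We recall the argument in the form we need. A class is \emph{basic} if it is $\up H\setminus\up F$ for a graph $H$ and a finite set $F$ of graphs. It is nonempty exactly when it contains $H$.

\begin{proposition}
\label{prop-up}
Every PT class $L$ is effectively a finite union of nonempty basic classes. Emptiness of $L$ is decidable, and $\up L$ and $\up_<L$ can be computed.
\end{proposition}
\begin{proof}
Using disjunctive normal form, it suffices for the first statement to list the minimal members of $E=\up H_1\cap\dots\cap\up H_k$. If each $H_i$ has at most $n$ vertices, these members have treewidth less than $w(n)$ by Theorem~\ref{thm-irr}. So they are the obstructions of treewidth at most $w(n)$ of the class $\{G\notin E\mid\tw(G)\leq w(n)\}$, and Theorem~\ref{thm-cs} computes them.

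If $L=\bigcup_i(\up H_i\setminus\up F_i)$ with all terms nonempty, then $\up L=\bigcup_i\up H_i$. Removing the minimal graphs among the $H_i$ gives $\up_<L$.
\end{proof}

\section{Downward closures}
\label{sec-down}

\begin{theorem}[Downward closures of PT classes]
\label{thm-down}
Given a PT class $L$, one can compute the obstructions of $\down L$. They have treewidth less than $\theta(h(L))$.
\end{theorem}

The extension theorem controls the treewidth of the obstructions. We must also control the treewidth of the members of $L$ that witness membership in $\down L$.

\begin{lemma}
\label{lem-tw}
If $\tw(G)\leq k$, then the treewidth of every tight extension $G'$ of $G$ is bounded by a computable function of $k$ and $n$.
\end{lemma}
\begin{proof}
Assume $k\geq1$. By the grid theorem, it is enough to show that $G'$ has no grid minor of side $(k+1)w(n)$. Such a minor gives a model of the $w(n)\times w(n)$ grid in which every branch set induces a subgraph of treewidth at least $k+1$. By Lemma~\ref{lem-avoid}, one branch set has no essential vertex. By Lemma~\ref{lem-tight}, the subgraph it induces is isomorphic to a subgraph of $G$, a contradiction.
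\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-down}]
Let $L$ be closed under $\sim_n$, put $k=\theta(n)$, and let $G$ be an obstruction of $\down L$. Suppose $\tw(G)\geq k$ and take $v$ from Theorem~\ref{thm-ext}. Then $G-v\preceq G_1$ for some $G_1\in L$, so $G\preceq G_2$ for some $G_2\sim_nG_1$. As $G_2\in L$, we get $G\in\down L$, which is absurd.

Let $k'$ be the bound of Lemma~\ref{lem-tw}, and $D=\down\{G\in L\mid\tw(G)\leq k'\}$. Every graph in $\down L$ has a tight extension in $L$. Hence $D$ and $\down L$ contain the same graphs of treewidth at most $k$, and have the same obstructions of treewidth at most $k$. Since $L$ is MSO-definable, Theorem~\ref{thm-cs} computes the obstructions of $D$. We output those of treewidth at most $k$.
\end{proof}

A minor-closed class is finite if and only if one of its obstructions is edgeless, and this obstruction then bounds the number of vertices of its members.

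\begin{corollary}
\label{cor-down}
Given a PT class $L$, one can decide whether $L$ is finite, and list it if so. One can also compute $\down_<L$.
\end{corollary}
\begin{proof}
The first statement follows by applying the remark above to $\down L$. For the second, $\down_<L$ is $\down L$ without its maximal members, so we must list these. They form an antichain and are thus finitely many. Let $n$ bound the number of vertices of the obstructions of $\down L$.

If $G$ has an inessential vertex $z$, then $G+K_1\sim_nG$: a small minor $F+K_1$ of $G+K_1$, with $F\preceq G$, can be found in $G$ by taking $F$ in $G-z$. Maximal members therefore have treewidth less than $w(n)$. They are also MSO-definable. Indeed, $G\in\down L$ is maximal if no member of $\down L$ yields $G$ in one step, and the graphs that yield $G$ in one step arise by adding an edge, adding an isolated vertex, or splitting a vertex; each is described by a bounded number of vertices and vertex sets of $G$. Theorem~\ref{thm-cs} now provides an edgeless graph that is a minor of no maximal member. This bounds their size, and we list them by exhaustive search.
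\end{proof}

\section{Piecewise-testability of $I(L)$}
\label{sec-I}

The class $I(L)$ need not be upward- or downward-closed, so the Graph Minor Theorem does not imply that it is PT.

\begin{theorem}
\label{thm-I}
If $L$ is PT, then $I(L)$ is PT and can be computed.
\end{theorem}

For words, the proof in~\cite{KS19} counts the words of each length in a congruence class. We instead locate a single chain that contains all large graphs outside $I(L)$.

\begin{lemma}
\label{lem-ray}
In an infinite basic class $L$ one can effectively find a chain $\RR=\{R_0\prec R_1\prec\cdots\}$ such that $\RR=\up R_0\cap\down\RR$ and $\down\RR$ can be computed.
\end{lemma}
\begin{proof}
Let $L=\up H\setminus\up F$, where $H$ and the members of $F$ have at most $n$ vertices. Both chains constructed below are MSO-definable and have bounded treewidth, so Theorem~\ref{thm-cs} computes $\down\RR$.

If $H+nK_1\in L$, take $R_i=H+iK_1$. These graphs are in $L$ because $R_i\sim_nR_n$ for $i\geq n$. A graph between $H$ and $R_i$ has as many edges as $H$, so it arises from $R_i$ by deleting isolated vertices.

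Otherwise no member of $L$ contains $H+nK_1$ as a minor. A \emph{seed} is a multigraph $S$ with a distinguished edge $e$ such that $S-e$ is simple. For $j\geq n+2$, let $S[j]$ be obtained by replacing $e$ with a path having $j$ inner vertices, the \emph{thread}. We have $S[j+1]\sim_nS[j]$. Indeed, a model with at most $n$ branch sets in $S[j+1]$ either omits an inner vertex of the thread or puts two consecutive ones in the same branch set, and then the thread can be shortened. Call $S$ \emph{good} if $S[n+2]\in L$.

Good seeds exist. Each $G\in L$ contains a subdivision of some $S\succeq H$ as in Fact~\ref{fact-subdiv}, and this subdivision misses fewer than $n$ vertices of $G$. When $G$ is large, some edge $e$ is subdivided at least $n+2$ times, and then $H\preceq S[n+2]\preceq G$.

Find a good seed $S$ with the fewest vertices and edges in total, and put $R_i=S[n+2+i]$. Consider a step from $S[j]$ that preserves $H$ as a minor. A step outside the thread would produce $S'[j]\in L$ for a smaller seed $S'$, contrary to the choice of $S$. Deleting an edge of the thread would give $H+nK_1\preceq S[j+n]$, which is excluded. So the step contracts an edge of the thread. It follows that every graph between $R_0$ and $R_i$ belongs to $\RR$.
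\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-I}]
As $I$ commutes with unions, we may assume that $L$ is basic. We compute the complement $E$ of $I(L)$, i.e., the class of graphs comparable with all members of $L$. If $L$ is finite, then $E=\bigcap_{G\in L}(\up G\cup\down G)$. Otherwise take $\RR$ from Lemma~\ref{lem-ray}. A graph in $E$ is comparable with $R_0$ and is a minor of $R_i$ for large $i$. Hence $E\subseteq\down R_0\cup\RR$. Proposition~\ref{prop-up} and Corollary~\ref{cor-down} let us decide which of the following cases holds.
\begin{enumerate}
\item Some $X\in L$ is not in $\down\RR$. Then every $R_i\in E$ is a minor of $X$, so $E\subseteq\down R_0\cup\down X$.
\item $L\subseteq\down\RR$ and $L\setminus\up R_0$ is infinite. Each $R_i$ is incomparable with all large members of $L\setminus\up R_0$, so $E\subseteq\down R_0$.
\item $L\subseteq\down\RR$ and $L\setminus\up R_0$ is finite. Then $L\cap\up R_0=\RR$, and we can find $j$ with $L\setminus\up R_0\subseteq\down R_j$. So $E$ is the union of $L\cap\up R_j=\{R_i\mid i\geq j\}$ and a subset of $\down R_j$.
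\end{enumerate}
In each case finitely many explicit graphs $G$ remain to be tested, and $G\in E$ if and only if the PT class $L\setminus(\up G\cup\down G)$ is empty.
\end{proof}

\section{Deciding the two-variable logic of minors}
\label{sec-logic}

Let $\FO(\GG,\preceq)$ be first-order logic over $\GG$, with the predicate $\preceq$ and a constant for each graph. Its fragment $\FO^k(\GG,\preceq)$ uses only $k$ variable names, which may be requantified at will. For example, the $\FO^2$ sentence
\[
\forall x\,\bigl(F\not\preceq x\;\to\;\exists y\,(x\preceq y\land H\preceq y\land F\not\preceq y)\bigr)
\]
says that every $F$-minor-free graph extends to an $F$-minor-free graph containing $H$.

\subsection{Quantifier elimination for $\FO^2(\GG,\preceq)$}

\begin{theorem}
\label{thm-fo2}
(i) Every $\FO^2(\GG,\preceq)$ formula is effectively equivalent to a quantifier-free one.

(ii) The classes definable in $\FO^2(\GG,\preceq)$ are exactly the PT classes. The definable binary relations are exactly the boolean combinations of $\preceq$, $\succeq$ and products of two PT classes.

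(iii) Truth of $\FO^2(\GG,\preceq)$ sentences is decidable.
\end{theorem}
\begin{proof}
Quantifier-free formulae in one variable define exactly the PT classes, since $\up H$ and $\down H$ are PT. So (ii) and (iii) follow from (i).

For (i), we eliminate an innermost quantifier $\exists y\,\psi(x,y)$ following the scheme of~\cite{KS19}. The relations $\prec$, $=$, $\succ$ and $\perp$ partition $\GG\times\GG$. Thus $\psi$ is effectively a disjunction of formulae
\[
x\in L'\;\land\;y\in L\;\land\;x\mathrel{\xi}y,
\]
where $L,L'$ are PT and $\xi$ is one of these four relations. Quantifying $y$ in such a formula defines the intersection of $L'$ with $\down_<L$, $L$, $\up_<L$ or $I(L)$, respectively. These classes can be computed by Corollary~\ref{cor-down}, Proposition~\ref{prop-up} and Theorem~\ref{thm-I}.
\end{proof}

\subsection{Undecidability of $\FO^3(\GG,\preceq)$}

\begin{theorem}
\label{thm-fo3}
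Truth of $\FO^3(\GG,\preceq)$ sentences is undecidable.
\end{theorem}
\begin{proof}
The three-variable theory of the subword ordering $(\Lambda^*,\sqsubseteq)$, with constants, is undecidable~\cite{KS15}. We define a copy of this ordering in $\FO^3(\GG,\preceq)$, effectively in the alphabet $\Lambda$. Relativising quantifiers to the copy then gives the reduction.

Let $\Omega=\Lambda\cup\{\#\}$ and $k=|\Omega|$. Consider words $u=u_1\cdots u_\ell$ with $\ell\geq2$ whose letters are subsets of $\Omega$. The graph $G_u$ has a path $x_1\cdots x_\ell$, a vertex $p_b$ for each $b\in\Omega$, and an edge $x_ip_b$ whenever $b\in u_i$. To each of the $k+2$ vertices $x_1,x_\ell,p_b$ we attach its own clique, meeting the rest of the graph only in that vertex. The sizes of these cliques are $k+3,\dots,2k+4$, in a fixed order. Then $G_u$ determines $u$. Let $\WW$ be the class of all $G_u$.

Consider a model of $G_{\emptyset\emptyset}$ in $G_u$. The model of each clique traces a model on some block (maximal $2$-connected subgraph) of $G_u$. This block is one of the attached cliques, as the rest of $G_u$ has no $K_{k+3}$ minor. No clique is large enough to host two, so each clique hosts its namesake, with its vertices in distinct branch sets and all its edges used. The branch sets of $x_1$ and $x_2$ join the first two cliques while avoiding every $p_b$, so together they contain the whole path. Therefore the only steps from $G_u$ that preserve $G_{\emptyset\emptyset}$ as a minor are the deletion of an edge $x_ip_b$ and, if $\ell\geq3$, the contraction of an edge of the path.

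Hence $\WW=\up G_{\emptyset\emptyset}\cap\down\WW$. This is a PT class, computable by Theorem~\ref{thm-cs}. Identifying $G_u$ with $u$, the ordering on $\WW$ is generated by removing an element from a letter and by replacing two consecutive letters with their union. In what follows, variables range over $\WW$.

An element $b$ occurs in $x$ if and only if $\{b\}\emptyset\preceq x$ or $\emptyset\{b\}\preceq x$. So the set $Z$ of words whose letters are all empty has a quantifier-free definition. So does the set $E$ of words with at most one nonempty letter, by forbidding all $\{b\}\{b'\}$. Equality of lengths, written $x\approx y$, is expressed by $\forall z\in Z\,(z\preceq x\leftrightarrow z\preceq y)$. On words of equal length, $\preceq$ is letterwise inclusion. Thus all letters of $x$ are singletons if and only if:
\begin{itemize}
\item there is no $y\in E$ with $y\approx x$ and $y\preceq x$ in which two distinct elements occur; and
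\item for every $y\in E$ with $y\approx x$ in which all of $\Omega$ occurs, there is some $z\notin Z$ with $z\approx x$, $z\preceq x$ and $z\preceq y$.
\end{itemize}
Three variables suffice, since each use of $\approx$ can requantify the third one. On words made of singletons, $\preceq$ is the subword ordering. Among them, the words $\#\#t$ with $t\in\Lambda^*$ are those that contain $\#\#$ but neither $\#\#\#$ nor any $a\#$ with $a\in\Lambda$. They form the required copy of $(\Lambda^*,\sqsubseteq)$.
\end{proof}

\section{Concluding remarks}

For the minor ordering, as for the subword ordering, the boundary of decidability lies between two and three variables, and two variables define exactly the PT properties. Our results also show that the heights of $\down L$, $\down_<L$ and $I(L)$ are bounded by computable functions of $h(L)$. We have not made these functions explicit, and we do not know whether $\FO^2(\GG,\preceq)$ has elementary complexity.

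Theorem~\ref{thm-down} decides whether a \emph{given} graph can be jointly embedded with every member of a minor-closed class. It does not decide the joint embedding property itself, whose statement uses three variables. One way to go beyond the bounded-treewidth case of~\cite{Carter} would be to compute, for each $n$, some $n'$ such that any two $\sim_{n'}$-equivalent graphs are minors of a common graph in their $\sim_n$-class. For words, Simon showed that $n'=n$ works~\cite{Simon}.

\appendix
\section{Routing in an annulus}

We prove Lemma~\ref{lem-route} with a bound $\rho(p,m)$, by induction on the number $m\leq p$ of cells. It suffices to produce models in which every branch set other than the $\{c_i\}$ has at least two vertices, since cells are pairwise non-adjacent.

\subsubsection*{The case $m=0$.}
Thicken the vertices of $\Pi$ into disjoint discs and approximate the drawing in a fine cylindrical grid. This gives a model whose branch sets have at least two vertices, and which meets the two boundary rings in exactly one vertex per boundary vertex of $\Pi$, in the correct cyclic orders. There are finitely many graphs on at most $p$ vertices with prescribed boundary orders, and one can test which of them can be drawn. By exhaustive search we thus find $q>p$ and $r_0$ such that the grid with $q$ spokes and height $r_0$ serves for all of them.

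To reach prescribed ports, view the boundary vertices on one side as labelled tokens on a cycle of $q$ positions, at least one of which is free. One additional ring lets one token move to an adjacent free position. Any two placements with the same cyclic order are connected by such moves: gather the tokens into consecutive positions, and rotate them. At most $q^p$ moves are needed, since there are at most $q^p$ placements. Height $r_0+2q^p+2$ therefore suffices for any prescribed ports.

In the given web, select $q$ spokes that include those carrying the prescribed ports. Contracting their intersections with the rings, and suppressing vertices of degree $2$, yields a cylindrical grid. The model lifts back and meets $C_0\cup C_r$ only in those ports.

\subsubsection*{The case $m>0$.}
Let $c=c_1$ be the lowest cell and $u=u_1$. Choose $b,d$ with $d-b\leq6$ such that $c$ lies strictly between $C_{b+2}$ and $C_{d-2}$. Let $T^-$ be the ports of $\Sigma[0,b]$ on $C_b$, and $T^+$ the ports of $\Sigma[d,r]$ on $C_d$. Let $U$ be the graph drawn in $\Sigma[b,d]$, without $c$.

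We first check that $U$ has $\deg(c)$ disjoint paths from the neighbours of $c$ to $T^+$. Let $S$ be a set of fewer than $\deg(c)\leq3$ vertices. As $c$ is anchored, some path from a neighbour of $c$ to $C_b\cup C_d$ avoids $S$. It meets three rings that do not contain $c$, and one of them avoids $S$. Some spoke avoids $S\cup\{c\}$ and leads from this ring to $T^+$. So $S$ does not separate the neighbours of $c$ from $T^+$, and Menger's theorem applies.

The vertex sets that can be joined to $T^+$ by disjoint paths in $U$ are the independent sets of a matroid~\cite{Perfect}. The spokes avoiding $c$ show that all but at most one of the vertices of $T^-$ form such a set. By augmentation, $U$ has disjoint paths to $T^+$ from all neighbours of $c$, the \emph{legs}, and from all but at most four vertices of $T^-$, the \emph{through paths}. Enlarge the annulus slightly and prolong these paths to its boundary. The legs together with $c$ cut the annulus into $\deg(c)$ regions, one for each angle at $c$. Exactly one region contains the bottom boundary, and it contains all through paths. Call the corresponding angle at $c$, and the matching angle at $u$, the \emph{lower angle}.

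In the drawing of $\Pi$, choose a simple arc $\alpha$ from the bottom boundary to $u$ that arrives in the lower angle, avoids the other vertices, and crosses each edge at most once. It is given by a shortest path in the dual graph. Let $\gamma^-$ bound a thin neighbourhood of the bottom boundary and of $\alpha$, stopping just short of $u$. Let $\gamma^+$ bound a slightly thicker neighbourhood that includes $u$. Between these curves, the drawing consists of $u$, of its edges running to $\gamma^+$, and of $t$ arcs from $\gamma^-$ to $\gamma^+$. The lower angle faces $\gamma^-$. Each of the at most $3p$ edges crosses $\gamma^-$ at most four times, so $t\leq12p$.

Keep $t$ through paths. The two configurations have the same lower angle, so we can match the edges at $u$ with the legs as prescribed, and the arcs with the through paths, respecting cyclic order at both the bottom and the top. Turn the crossings with $\gamma^-$ and $\gamma^+$ into vertices; the matching assigns them ports in $T^-$ and $T^+$. The parts of $\Pi$ below $\gamma^-$ and above $\gamma^+$ have at most $16p$ vertices each, and the latter contains $u_2,\dots,u_m$. By induction, they have models in $\Sigma[0,b]$ and $\Sigma[d,r]$ that meet $\Sigma[b,d]$ only in the assigned ports. The bound
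\[
\rho(p,m)=\rho(16p,0)+\rho(16p,m-1)+12p+8
\]
leaves enough spokes and rings for this. Together with $c$, the legs and the kept through paths, the two models form a model of a subdivision of $\Pi$. We finish by absorbing each subdivided edge into the branch set of an end that is not one of the $u_i$.\qed

\end{document}
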